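# A short proof of the Fröhlich–Winklmann curvature estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Winklmann proved an interior curvature estimate for graphs of dimension at most five with prescribed mean curvature and flat normal bundle. We derive it from the Gauss, Codazzi and Ricci equations by applying the divergence theorem twice. The proof uses no stability inequality, Sobolev inequality, iteration or compactness theorem. It also shows that two of the original hypotheses are unnecessary: the bound on the mean curvature and the bound involving its second derivatives.

## 1. Introduction

Let $\Sigma^n\subset\mathbb R^m$ be the graph of a smooth map from a domain in $\mathbb R^n$ to $\mathbb R^{m-n}$. Write $A$ for its second fundamental form and $H=\operatorname{tr}A$ for its mean curvature vector. The symbol $\nabla$ denotes the induced connections, including the normal connection. Balls in $\mathbb R^m$ are closed, and $t_+=\max(t,0)$.

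Let $\Omega=dx^1\wedge\dots\wedge dx^n$. For a positively oriented orthonormal tangent frame $e_1,\dots,e_n$, put $A_{ij}=A(e_i,e_j)$ and
$$
w=\Omega(e_1,\dots,e_n)>0,\qquad K_1=\Big(w^{-1}\sum_i\Omega_i(\nabla_iH)\Big)_+ .
$$
Here $\Omega_i(\xi)$ means $\Omega(e_1,\dots,e_n)$ with $e_i$ replaced by $\xi$. We work in the following setting.

> **(S)** $2\le n\le5$, the normal bundle of $\Sigma$ is flat, $\Sigma\cap B_{4R}$ is compact, and $\mathcal H^n(\Sigma\cap B_{4R})\le KR^n$.

The main theorem of Fröhlich and Winklmann [FW] states that (S) implies
$$
\sup_{\Sigma\cap B_R}|A|^2\le C/R^2 .
$$
Their constant depends on $n$, $K$ and the suprema over $\Sigma\cap B_{4R}$ of
$$
R|H|,\qquad R^2(|\nabla H|+K_1),\qquad R^3K_2,
$$
where $K_2=|A|^{-1}\big(-\sum_{i,j}\langle A_{ij},\nabla_i\nabla_jH\rangle\big)_+$, with $K_2=0$ where $A=0$.

We prove the following statement, which contains theirs and does not involve $K_2$. Throughout, **$p=5.1$**.

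**Theorem 1.** *Assume* (S). *Let $\Lambda\ge1$ satisfy $R|H|\le\Lambda$ and $R^2(|\nabla H|+K_1)\le\Lambda^2$ on $\Sigma\cap B_{4R}$. Then*
$$
R\sup_{\Sigma\cap B_R}|A|\le (CK\Lambda^p)^{1/(p-n)},
$$
*where $C$ is an absolute constant. In particular, $C$ is independent of the codimension.*

The same argument also bounds $H$, which gives the following.

**Corollary 2.** *Under* (S), *$\sup_{\Sigma\cap B_R}|A|^2\le C/R^2$, where $C$ depends only on $n$, $K$ and $R^2\sup_{\Sigma\cap B_{4R}}(|\nabla H|+K_1)$.*

### Previous work

Schoen, Simon and Yau [SSY] proved the estimate for stable minimal hypersurfaces, and Ecker and Huisken [EH1] treated hypersurfaces of prescribed mean curvature. Smoczyk, Wang and Xin [SWX] and M.-T. Wang [W] treated minimal graphs with flat normal bundle.

The only earlier proof of the full theorem that I know is that of [FW]. It has three stages:

1. An integral stability inequality and a weak Simons inequality are derived.
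2. These are combined, through the chain of integral estimates of [SSY], into an $L^p$ curvature bound.
3. The Michael–Simon Sobolev inequality, interpolation and Moser iteration turn this into a pointwise bound.

Xin's later estimates under Gauss map restrictions [X] follow the same scheme and retain the dependence on $K_2$.

For stable minimal hypersurfaces there are newer methods. Bellettini [B] reaches $n\le6$ by De Giorgi iteration and tangent cone analysis. The stable Bernstein theorems remove the area bound; see [HLW] and its references. Lynch [L] gives a maximum principle proof for $n\le3$. These results assume $H=0$ and codimension one.

### What is new

The main simplification is to replace stages 1 and 2 by a *pointwise* inequality for one explicit smooth vector field. When $H=0$, this field is
$$
X=u^{3.1}\,\nabla\log\big(u/w^{1.01}\big),\qquad u=\sqrt{1+|A|^2}.
$$
Up to lower order terms, $u^{-3.1}\operatorname{div}X$ dominates a positive definite quadratic form in $u$, $|\nabla\log u|$ and $|\nabla\log w|$. One integration therefore bounds $\int u^p$ from above.

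For general $H$ we add to $\nabla\log u$ a correction of length at most one, which cancels the second derivatives of $H$ exactly. The same corrected field enters a second integration, which bounds $\int u^p$ from below and replaces stage 3. The zeros of $A$ and the dimension $n=2$ need no separate treatment.

To my knowledge, this proof and the removal of the two hypotheses are new. The following ingredients are classical, and each is proved below in the form needed.

- The formulas for $\Delta|A|^2$ and $\Delta w$ are due to Simons [Si] and to Fischer-Colbrie [FC] and Wang (see [W]), respectively.
- The refined Kato inequality, and the numerical condition that permits $p>5$, come from [SSY]; see also [EH1].
- The use of $\nabla\log w$ is familiar from [FCS]. Pointwise combinations of $|A|$ and $w$ appear in [EH2], where growth control on $1/w$ is needed.
- The second integration adapts the mean value inequality of [MS] and the point selection of Choi and Schoen [CS]. See [BT] for this combination on surfaces with $H\ne0$.

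## 2. Two vector fields

The analytic argument uses only the following properties of a smooth function $u\ge1$ and smooth tangent vector fields $a,b$. Here $v=\nabla\log u$.
$$
|H|\le3u,\qquad |a-v|\le1, \tag{1}
$$
$$
\operatorname{div}(u^2a)\ge u^2\big(\tfrac43|v|^2-u^2-4u\big), \tag{2}
$$
$$
\operatorname{div}b\ge|b|^2+u^2-2. \tag{3}
$$

**Lemma 3.** *Let $\Sigma^n$, $2\le n\le5$, be a graph with flat normal bundle. Put*
$$
u=\sqrt{1+|A|^2},\qquad a=\nabla\log u-u^{-2}\sum_{j,k}\langle A_{jk},\nabla_jH\rangle e_k,\qquad b=-\nabla\log w.
$$
*Then* (1)–(3) *hold at every point where $|H|,|\nabla H|,K_1\le1$.*

*Proof.* Fix such a point. By the Ricci equation the shape operators commute. We can therefore choose the frame so that, at this point, $\nabla e_i=0$ and $A_{ij}=\delta_{ij}\kappa_i$ for some normal vectors $\kappa_i$. By the Codazzi equation, $\nabla_kA_{ij}$ is symmetric in $i,j,k$. In particular $\sum_k\nabla_kA_{ik}=\nabla_iH$.

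*Proof of (1).* We have $|H|\le\sqrt n\,|A|\le3u$ and $|a-v|\le u^{-2}|A||\nabla H|\le1$.

*Proof of (2).* The Codazzi equation, the commutation formula with zero normal curvature, and the Gauss equation give, without summation,
$$
\nabla_k\nabla_kA_{ii}-\nabla_i\nabla_iA_{kk}
=(\nabla_k\nabla_i-\nabla_i\nabla_k)A_{ik}
=\langle\kappa_i,\kappa_k\rangle(\kappa_i-\kappa_k).
$$
Since $u^2a=\frac12\nabla|A|^2-\sum_{j,k}\langle A_{jk},\nabla_jH\rangle e_k$, it follows that
$$
\begin{aligned}
\operatorname{div}(u^2a)
&=|\nabla A|^2-|\nabla H|^2+\sum_{i,k}\langle\kappa_i,\nabla_k\nabla_kA_{ii}-\nabla_i\nabla_iA_{kk}\rangle\\
&=|\nabla A|^2-|\nabla H|^2+\sum_i|\kappa_i|^2\langle\kappa_i,H\rangle-\sum_{i,k}\langle\kappa_i,\kappa_k\rangle^2\\
&\ge|\nabla A|^2-1-u^3-u^4 .
\end{aligned}
$$

Put $P=\sum_k|\nabla_kA_{kk}|^2$ and $Q=\sum_{i\ne k}|\nabla_kA_{ii}|^2$. From $u\nabla_ku=\sum_i\langle\kappa_i,\nabla_kA_{ii}\rangle$ we get $|\nabla u|^2\le P+Q$. The sum $\nabla_kA_{kk}=\nabla_kH-\sum_{i\ne k}\nabla_kA_{ii}$ has $n\le5$ terms, so $P\le5(|\nabla H|^2+Q)\le5+5Q$. By the symmetry of $\nabla A$,
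$$
|\nabla A|^2\ge P+3Q=\tfrac43(P+Q)+\tfrac13(5Q-P)\ge\tfrac43|\nabla u|^2-\tfrac53 .
$$
This proves (2), because $\frac83+u^3\le4u^3$.

*Proof of (3).* Let $D$ be the Euclidean derivative. The tangential part of $D_{e_k}e_i$ is orthogonal to $e_i$, so $e_kw=\sum_i\Omega_i(A_{ik})$ near the point. Differentiate again along $e_k$ and evaluate at the point. A term in which the derivative falls on $e_j$, $j\ne i$, contains both $A_{ik}$ and $A_{jk}$, so it vanishes. Moreover,
$$
\sum_kD_{e_k}A_{ik}=\sum_k\nabla_kA_{ik}-\sum_{j,k}\langle A_{ik},A_{kj}\rangle e_j=\nabla_iH-|\kappa_i|^2e_i .
$$
Hence $\Delta w=\sum_i\Omega_i(\nabla_iH)-|A|^2w$, and
$$
\operatorname{div}b=|b|^2-w^{-1}\Delta w\ge|b|^2+|A|^2-K_1. \tag{4}
$$
This gives (3). ∎

## 3. Two applications of the divergence theorem

In this section $c$ and $C$ denote positive absolute constants, and integrals are taken with respect to $\mathcal H^n$. Balls are centred at $0$ unless another centre is indicated.

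**Proposition 4.** *Let $\Sigma^n\subset\mathbb R^m$, $2\le n\le5$, be a smooth embedded submanifold without boundary, with $0\in\Sigma$ and $\Sigma\cap B_3$ compact. If $u\ge1$, $a$, $b$ are smooth on $\Sigma$ and satisfy* (1)–(3) *on $\Sigma\cap B_3$, then*
$$
c\,u(0)^{p-n}\le\int_{\Sigma\cap B_2}u^p\le C\,\mathcal H^n(\Sigma\cap B_3).
$$

*Proof.* We have $\operatorname{div}(u^ta)=u^{t-2}\operatorname{div}(u^2a)+(t-2)u^t\langle v,a\rangle$. So for $t\ge2$, (1) and (2) give
$$
\operatorname{div}(u^ta)\ge u^t\Big(\big(t-\tfrac23\big)|v|^2-(t-2)|v|-u^2-4u\Big). \tag{5}
$$

**The upper bound.** We add slightly more of (3) than is needed to cancel the term $-u^2$ in (5). Put
$$
s=p-2=3.1,\qquad\lambda=1.01,\qquad X=u^s(a+\lambda b),\qquad N=u+|v|+|b|.
$$
By (3) and (5),
$$
\begin{aligned}
u^{-s}\operatorname{div}X\ge{}&\Big[\big(s-\tfrac23\big)|v|^2-\lambda s|v||b|+\lambda|b|^2+(\lambda-1)u^2\Big]\\
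&-\big[(s-2)|v|+4u+2\lambda\big].
\end{aligned}
$$
The first bracket is a positive definite quadratic form in $(|v|,|b|,u)$, because $\lambda>1$ and
$$
\lambda s^2=9.7061<9.73<4\big(s-\tfrac23\big).
$$
The second bracket is at most $7N$, since $u\ge1$. Using (1) to bound $|a|$, we obtain
$$
\operatorname{div}X\ge u^s(cN^2-7N),\qquad |X|\le2u^sN .
$$

Let $\eta=(1-|x|^2/9)_+$. Then $\eta\le1$ and $|\nabla\eta|\le\frac23$. Since $p=s+2$ and $N\ge u$, Young's inequality gives
$$
\begin{aligned}
\operatorname{div}(\eta^pX)&\ge(\eta u)^s\big(c(\eta N)^2-14\,\eta N\big)\\
&\ge(\eta u)^s\Big(\frac c2(\eta u)^2-\frac{98}c\Big)\ \ge\ \frac c4(\eta u)^p-C .
\end{aligned}
$$
The field $\eta^pX$ is $C^1$ and is supported in the compact set $\Sigma\cap B_3$. Its divergence therefore has integral zero over that set. Since $\eta\ge\frac59$ on $B_2$, the upper bound follows.

**The lower bound.** Let $y$ maximize $(2-|x|)u(x)$ on $\Sigma\cap B_2$, and put $M=u(y)$ and $d=2-|y|$. Then $dM\ge2u(0)\ge2$, so $M\ge u(0)\ge1$ and $1/M\le d/2$. On $B_{1/M}(y)$ we have $2-|x|\ge d/2$. Hence this ball lies in $B_2$, and $u\le2M$ on its intersection with $\Sigma$.

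Take $t=p$ in (5), and note that $(p-\frac23)|v|^2-(p-2)|v|\ge-1$. On $\Sigma\cap B_{1/M}(y)$ we get
$$
\operatorname{div}(u^pa)\ge-6u^{p+2}\ge-24M^2u^p,\qquad |H|\le6M. \tag{6}
$$

For $0<r\le1/M$ put
$$
z=x-y,\qquad\zeta=\big(1-|z|^2/r^2\big)_+,\qquad\phi=\frac r6\,\zeta^3,\qquad I(r)=\int_\Sigma u^p\zeta^2 .
$$
The function $\phi$ is $C^2$ with compact support, and $I$ is $C^1$. We have $\nabla\phi=-\zeta^2z^\top/r$, where $z^\top$ is the tangential part of $z$. In particular $|\nabla\phi|\le\zeta^2$. Using $\operatorname{div}z^\top=n+\langle z,H\rangle$ and $\partial_r(\zeta^2)=4\zeta|z|^2/r^3$, we find
$$
\Delta\phi=\frac{4\zeta|z^\top|^2}{r^3}-\frac{n+\langle z,H\rangle}{r}\,\zeta^2
\le\partial_r(\zeta^2)-\frac nr\zeta^2+6M\zeta^2 .
$$
Together with (1) and (6), this gives
$$
\begin{aligned}
\operatorname{div}\big(u^p(\nabla\phi-p\phi a)\big)
&=u^p\Delta\phi+pu^p\langle v-a,\nabla\phi\rangle-p\phi\operatorname{div}(u^pa)\\
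&\le u^p\Big(\partial_r(\zeta^2)-\frac nr\zeta^2+(6M+p+4prM^2)\zeta^2\Big).
\end{aligned}
$$
Here $6M+p+4prM^2\le32M$. Integrating over $\Sigma$ yields
$$
0\le I'-\frac nrI+32MI .
$$
Thus $e^{32Mr}r^{-n}I(r)$ is nondecreasing on $(0,1/M]$. Since $\Sigma$ is smooth at $y$, its limit as $r\to0$ is $c_nM^p$, where $c_n=\int_{\mathbb R^n}(1-|z|^2)_+^2\,dz>0$. Comparing with $r=1/M$, we conclude that
$$
\int_{\Sigma\cap B_2}u^p\ge I(1/M)\ge e^{-32}c_nM^{p-n}\ge c\,u(0)^{p-n}.
$$
The last step uses $M\ge u(0)$ and $n\le5<p$. ∎

## 4. Conclusion

**Proof of Theorem 1.** Fix $x_0\in\Sigma\cap B_R$. Translate $x_0$ to the origin and dilate by $\Lambda/R$. The new ball $B_3$ corresponds to $B_{3R/\Lambda}(x_0)\subset B_{4R}$. The part of the rescaled graph in $B_3$ is compact, has area at most $K\Lambda^n$, and satisfies $|H|,|\nabla H|,K_1\le1$. In terms of the original graph, Lemma 3 and Proposition 4 give
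$$
\big(R|A|(x_0)/\Lambda\big)^{p-n}\le CK\Lambda^n .
$$
This is the claimed estimate. ∎

This completes the proof of the theorem of [FW]. For an entire minimal graph satisfying (S) with a fixed $K$ along a sequence $R\to\infty$, taking $\Lambda=1$ gives $A\equiv0$. This is the Bernstein theorem of [SWX] and [W].

**Proof of Corollary 2.** At points where $|\nabla H|,K_1\le1$, conditions (1)–(3) also hold for
$$
u=\sqrt{1+|H|^2/n},\qquad a=0,\qquad b=-\nabla\log w .
$$
Indeed, $|H|\le3u$ and $|v|\le|\nabla H|\le1$. This gives (1) and makes the right side of (2) negative. Inequality (4) was derived without any bound on $H$, and it gives (3) because $|A|^2\ge|H|^2/n$.

Now choose $\Lambda\ge1$ with $R^2(|\nabla H|+K_1)\le\Lambda^2$ on $\Sigma\cap B_{4R}$. Dilate by $3\Lambda/R$ about any point of $\Sigma\cap B_{3R}$, and apply Proposition 4 with these $u,a,b$. This yields $R|H|\le C(n,K,\Lambda)$ on $\Sigma\cap B_{3R}$. Finally, apply Theorem 1 about each point of $\Sigma\cap B_R$, with $R/2$ in place of $R$ and $2^nK$ in place of $K$. ∎
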